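\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mO}{\mathcal{O}}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title{Multiplicity of the eigenvalue $2$ for spherical conical metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $2$-eigenfunctions of the Friedrichs Laplacian obstruct deformations of a spherical conical metric. Karpukhin and Zhu proved that on the sphere with at most three cone points all of them come from the developing map. In the first part of this paper we extend their theorem to a multiplicity bound for any number of cone points with arbitrary angles. We also locate the number $2$ in the spectrum, in terms of the angles, in every genus. In the second part we construct metrics that attain the bound. They show that it is optimal when at most three angles are non-integer, and they include irreducible metrics with arbitrarily many $2$-eigenfunctions.
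\end{abstract}
\maketitle

\section{Introduction}
A spherical conical metric on a compact Riemann surface $\Sigma$ is a conformal metric $g$ of curvature $1$ with cone points $p_1,\dots,p_n$ of angles $2\pi\beta_i$, where $\beta_i\neq1$. Once an angle exceeds $2\pi$, the problem of prescribing these data may have no solution or several, see the survey \cite{Ere}. Tan \cite{Tan} recently proved that the number of solutions is finite up to projective equivalence. The local structure of the solution set is governed by $\Delta_g-2$, where $\Delta_g\geq0$ is the Friedrichs Laplacian. By the work of Mazzeo and Zhu \cite{MZ}, the kernel of this operator is the space of obstructions to deforming $g$. We write
$$
\nul(g)=\dim\ker(\Delta_g-2),\qquad \ind(g)=\#\{\text{eigenvalues of $\Delta_g$ less than $2$}\},
$$
where eigenvalues are counted with multiplicity.

Part of the kernel is always visible. View the developing map as a multivalued map $\phi$ to $\bS^2\subset\mathbb R^3$. If the monodromy fixes a vector $a$, then $(\phi,a)$ is a $2$-eigenfunction \cite{XZ}. These functions form a space of dimension $\tau=3$, $1$ or $0$, according as the monodromy is trivial, nontrivial and reducible (conjugate into $\mathrm U(1)$), or irreducible. Following Karpukhin and Zhu \cite{KZ}, we call all other $2$-eigenfunctions \emph{extra}, and we say that $g$ has $\nul(g)-\tau$ extra eigenfunctions. Theorem~1.1 of \cite{KZ} states that there are none if $\Sigma=\bS^2$ and $n\leq3$.

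Our first result removes the restriction on $n$. A cone point is called \emph{integer} if $\beta_i\in\ZZ$. Let $n_1$ be the number of integer points, and put $n_0=n-n_1$.

\begin{theorem}\label{t:main}
Let $g$ be a spherical conical metric on $\bS^2$ with $n\geq3$ cone points. Then
\begin{equation}\label{e:main}
\nul(g)^2\leq(n_0-3)^2+4\sum_{\beta_i\in\ZZ}\min\{\beta_i-1,\,n-3\}.
\end{equation}
In particular, $\nul(g)\leq n-3$ if there are no integer points.
\end{theorem}

For $n=3$ the inequality reads $\nul(g)\leq3-n_0$, which is the theorem of \cite{KZ}. For general $n$ the argument of \cite{KZ} bounds the number of extra eigenfunctions by $2(n-3)$. Inequality \eqref{e:main} halves this bound when no angle is integer, and it replaces $n$ by $O(\sqrt n)$ when $n_0$ and the integer angles are bounded. The case $n_0=0$ is that of rational maps of degree $d$. There \eqref{e:main} refines the known estimate $\nul(g)^2\leq8d+1$, which comes from the theory of harmonic maps \cite{Bar,Eji,Kot,Kar}.

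The value $n_0=1$ does not occur on the sphere. For every other $n_0\leq6$ the inequality is attained.

\begin{theorem}\label{t:sharp}
Let $n_0\in\{0,2,3\}$ and $k\geq1$. There is a spherical conical metric on $\bS^2$ with $n_0$ non-integer points, exactly $2k$ extra eigenfunctions, and
$$
\sum_{\beta_i\in\ZZ}(\beta_i-1)=k(k+3-n_0).
$$
It gives equality in \eqref{e:main}, and it is irreducible if $n_0=3$. Equality in \eqref{e:main} is also attained with $n=n_0\in\{4,5,6\}$.
\end{theorem}

Thus, for $n_0\leq3$, the least total branching order that allows multiplicity $2k+3-n_0$ is exactly $k(k+3-n_0)$. Metrics with many extra eigenfunctions were obtained by twistor methods in \cite{Eji,Kot} for $n_0=0$ and in \cite{KZ} for $n_0=2$. All of those are reducible. Our construction recasts that method in terms of differential operators, and this form of it also covers $n_0=3$.

The next result holds in every genus and controls the index as well.

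\begin{theorem}\label{t:index}
Let $\Sigma$ have genus $\gamma$, with $2\gamma-2+n>0$, and put $N=3\gamma-3+n$. Every spherical conical metric on $\Sigma$ satisfies
\begin{align*}
\ind(g)&\geq 1-\gamma-N+\sum_i(\lceil\beta_i\rceil-1),\\
\ind(g)+\nul(g)&\leq1-\gamma+\sum_i\lfloor\beta_i\rfloor .
\end{align*}
In particular, $\nul(g)\leq N+n_1$. Suppose that $\gamma=0$ and $n_0\leq3$, and that $g$ is irreducible if $n_0=3$. Then the number of extra eigenfunctions is an even number $2s$, and
\begin{equation}\label{e:exact}
\ind(g)=1-s+\sum_i(\lceil\beta_i\rceil-1).
\end{equation}
\end{theorem}

For rational maps, \eqref{e:exact} is the index formula of Ejiri and Kotani \cite{EK}, see also Montiel and Ros \cite{MR}. The proof extends the Lichnerowicz argument, which is known to apply when all $\beta_i<1$ \cite{LT,MZ}. A comparison of indices by means of the Riemann--Roch theorem appears in \cite{EM}, and eigenvalue counts on spheres of curvature at least $1$ are given in \cite{LWX}. A recent theorem of Chen, Long and Zhang \cite{CLZ} turns Theorem~\ref{t:index} into a bound that does not see the small angles at all.

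\begin{corollary}\label{c:small}
On $\bS^2$ with $n\geq3$ one has $\nul(g)\leq\max\{3,\,1+\frac12\sum_i\lfloor\beta_i\rfloor\}$.
\end{corollary}

We do not determine the optimal bound in terms of $n$ alone. By our results, the largest number of extra eigenfunctions on a sphere with at most $n$ cone points lies between $2\lfloor\sqrt{n-3}\rfloor$ and $2(n-3)$. We also do not know whether \eqref{e:main} is ever an equality for $n_0\geq7$.

\subsection*{Organization of the paper}
In \S\ref{s:prelim} we describe eigenfunctions near a cone point. Theorem~\ref{t:main} is proved in \S\ref{s:extra}, and Theorem~\ref{t:index} with its corollary in \S\ref{s:index}. The metrics of Theorem~\ref{t:sharp} are constructed in \S\ref{s:construct}.

\section{Spherical conical metrics}\label{s:prelim}
Let $\Sigma_{\mathfrak p}=\Sigma\setminus\{p_1,\dots,p_n\}$. In a local coordinate write $g=\rho|dz|^2$, so that
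$$
\Delta_g=-4\rho^{-1}\partial_z\partial_{\bar z},\qquad(\log\rho)_{z\bar z}=-\rho/2 .
$$
The form domain of $\Delta_g$ is $H^1(\Sigma)$, and the eigenfunctions are the bounded solutions of $\Delta_gu=\lambda u$ on $\Sigma_{\mathfrak p}$. A developing map $f$ is a multivalued meromorphic function with $\rho=4|f'|^2(1+|f|^2)^{-2}$. Around a cone point of angle $2\pi\beta$ there is a \emph{normal coordinate} $z$, in which one developing map equals $z^\beta$ \cite[Lemma 3.2]{CWWX}. In this coordinate
$$
\rho=4\beta^2|z|^{2\beta-2}(1+t)^{-2},\qquad t=|z|^{2\beta}.
$$

The monodromy around a cone point is trivial exactly when the point is integer. Hence on the sphere $n_0\neq1$, and $\tau=3-n_0$ for $n_0\in\{0,2\}$.

Functions will be complex valued, and vector fields $v=v\,\partial_z$ will be of type $(1,0)$. Define a function, a vector field and a quadratic differential by
$$
\dv v=\rho^{-1}(\rho v)_z,\qquad Gu=-2\rho^{-1}u_{\bar z},\qquad\sigma(u)=u_{zz}-(\log\rho)_zu_z .
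$$
Then
\begin{equation}\label{e:id1}
\Delta_g=2\dv G,\qquad(Gu)_{\bar z}=-2\rho^{-1}\overline{\sigma(\bar u)} .
\end{equation}
If $\Delta_gu=2u$, differentiation shows that $\sigma(u)$ is holomorphic. For a holomorphic vector field $w$ one computes
\begin{equation}\label{e:id2}
G\dv w=w,\qquad\sigma(\dv w)=Lw:=w'''+2Sw'+S'w,
\end{equation}
where $S=(\log\rho)_{zz}-\frac12(\log\rho)_z^2$ is the Schwarzian derivative of $f$. It follows that $u=\dv w$ satisfies $\Delta_gu=2u$ and $\sigma(\bar u)=0$. In a normal coordinate, for $j\in\ZZ$,
\begin{equation}\label{e:model}
\dv z^{j+1}=z^j\Big(j+\beta\,\frac{1-t}{1+t}\Big),\qquad Lz^{j+1}=j(j^2-\beta^2)z^{j-2}.
\end{equation}

A $2$-eigenfunction has $\sigma(u)=\sigma(\bar u)=0$ if and only if $\operatorname{Hess}u=-ug$. The local solutions of this equation are the combinations of the components of $\phi$. So such eigenfunctions form a space of dimension $\tau$.

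\begin{lemma}\label{l:expansion}
In a normal coordinate every $\lambda$-eigenfunction has an expansion
\begin{equation}\label{e:exp}
u=\sum_{j\geq0}a_jz^jR_j(t)+\sum_{j\geq1}c_j\bar z^jR_j(t),
\end{equation}
which may be differentiated termwise. Here $R_j$ is a power series depending only on $j,\beta,\lambda$, with $R_j(0)=1$. For $\lambda=2$ one has $(j+\beta)z^jR_j(t)=\dv z^{j+1}$.
\end{lemma}
\begin{proof}
The equation is $|z|^2u_{z\bar z}=-\lambda\beta^2t(1+t)^{-2}u$. Separate variables. The bounded solutions in the Fourier mode $j\geq0$ are the multiples of $z^jR_j(t)$, and the modes $j<0$ are conjugate to these. The recursion for the coefficient of $t^l$ in $R_j$ has divisor $l(l+j/\beta)\geq l^2$, so all $R_j$ have a common convergent majorant. Thus $\frac12\leq R_j\leq2$ on a fixed small disc. The Fourier coefficients of $u$ on its boundary then give $|a_j|+|c_j|\leq C^{j+1}$. The last assertion follows from \eqref{e:model}.
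\end{proof}

\section{Extra eigenfunctions}\label{s:extra}
Let $Q$ be the space of quadratic differentials that are holomorphic on $\Sigma_{\mathfrak p}$ and have at most simple poles at the cone points. In normal coordinates define two further spaces.
\begin{itemize}
\item $Q_0\subset Q$ consists of the $\sigma$ with $\Res(z^{1-\beta_i}\sigma)=0$ at every integer point. This is the residue condition of \cite{KZ}.
\item $V$ consists of the meromorphic vector fields that are holomorphic on $\Sigma_{\mathfrak p}$, vanish at the non-integer points, and have the form $cz^{1-\beta_i}+O(z)$ at the integer points.
\end{itemize}
Put $s=\dim_\CC Q_0$ and $r=\dim_\CC V$. Let $E$ be the complex $2$-eigenspace, and let $E'=\{u\in E:\sigma(\bar u)=0\}$.

\begin{proposition}\label{p:rs}
The map $G\colon E'\to V$ is an isomorphism, $\sigma(E)\subset Q_0$, and
$$
2r-\tau\leq\nul(g)\leq r+s.
$$
\end{proposition}
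\begin{proof}
Let $u\in E$. By Lemma~\ref{l:expansion} and \eqref{e:id1}--\eqref{e:model},
$$
\sigma(u)=\sum_{j\geq1}j(j-\beta)a_jz^{j-2},\qquad\sigma(\bar u)=\sum_{j\geq1}j(j-\beta)\bar c_jz^{j-2}.
$$
The first formula shows that $\sigma(u)\in Q_0$.

If $u\in E'$, then $Gu$ is holomorphic on $\Sigma_{\mathfrak p}$, and $c_j=0$ for $j\neq\beta$. For integer $\beta$ we have $\dv z^{1-\beta}=-2\beta\bar z^\beta R_\beta(t)$. So near each cone point $u$ is the divergence of a field of the form allowed in $V$, and $Gu\in V$ by \eqref{e:id2}. Conversely, for $v\in V$ the function $\dv v$ is bounded by \eqref{e:model}, so it lies in $E'$. The maps $G$ and $\dv$ are inverse to each other by \eqref{e:id1} and \eqref{e:id2}.

The complex linear map $\sigma\colon E\to Q_0$ has kernel $\overline{E'}$, of dimension $r$. This gives the upper bound. The lower bound holds because $E'\cap\overline{E'}$ has dimension $\tau$.
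\end{proof}

\begin{proposition}\label{p:dual}
One has $s-r=3\gamma-3+n_0$. If $2\gamma-2+n>0$, then $s\leq N$ and $r\leq n_1$.
\end{proposition}
\begin{proof}
Let $\Theta$ be the space of holomorphic vector fields on $\Sigma$ that vanish at all $p_i$. The Riemann--Roch theorem gives $\dim Q-\dim\Theta=3\gamma-3+n$. Let $\kappa$ be the rank of the map $Q\to\CC^{n_1}$ whose components are $\Res_{p_i}(z^{1-\beta_i}\sigma)$. Then $s=\dim Q-\kappa$. By Serre duality, the principal parts $c_iz^{1-\beta_i}$, taken modulo $O(z)$, come from an element of $V$ if and only if
$$
\sum_ic_i\Res_{p_i}(z^{1-\beta_i}\sigma)=0\quad\text{for all }\sigma\in Q .
$$
Hence $r=\dim\Theta+n_1-\kappa$, and the first claim follows. If $2\gamma-2+n>0$, then $\Theta=0$ and $\dim Q=N$.
\end{proof}

Each integer point imposes only one linear condition on $Q$. That condition, however, forces a zero of high order on the Wronskian of $Q_0$.

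\begin{proposition}\label{p:wronski}
If $\Sigma=\bS^2$, then $rs\leq\sum_{\beta_i\in\ZZ}\min\{\beta_i-1,s\}$.
\end{proposition}
\begin{proof}
We may assume $s\geq1$. The space $Q$ consists of the sections of a line bundle of degree $n-4$, which is generated near $p_i$ by $dz^2/z$. The Wronskian of a basis of $Q_0$ therefore has $s(n-3-s)$ zeros.

Let $o_1<\dots<o_s$ be the vanishing orders at an integer point of the nonzero sections in $Q_0$. The residue condition says that no $o_j$ equals $\beta_i-1$. So the Wronskian vanishes there to order
$$
\sum_{j=1}^s(o_j-j+1)\geq s-\min\{\beta_i-1,s\}.
$$
Summing over the integer points gives
$$
s(s+3-n_0)\leq\sum_{\beta_i\in\ZZ}\min\{\beta_i-1,s\},
$$
and $s+3-n_0=r$ by Proposition~\ref{p:dual}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Propositions~\ref{p:rs} and~\ref{p:dual},
$$
\nul(g)^2\leq(r+s)^2=(n_0-3)^2+4rs .
$$
Now apply Proposition~\ref{p:wronski} and the inequality $s\leq n-3$.
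\end{proof}

\section{The position of $2$ in the spectrum}\label{s:index}
The following statement is a more precise form of Theorem~\ref{t:index}. It holds for all $\gamma$ and $n$.

\begin{theorem}\label{t:window}
Let $b=\sum_i(\lceil\beta_i\rceil-1)$. Then
$$
1-\gamma+b-s\leq\ind(g)\leq\ind(g)+\nul(g)\leq1-\gamma+b+r .
$$
\end{theorem}

We transfer the spectral problem to vector fields. Write $dA_0$ for the Euclidean area element of the coordinate $z$. The norms of functions and of vector fields are
$$
\|u\|^2=\int\rho|u|^2dA_0,\qquad\|v\|^2=\int\rho^2|v|^2dA_0 .
$$
The map $v\mapsto\rho v\,d\bar z$ identifies square integrable vector fields with square integrable $(0,1)$-forms, and the norm of the latter does not depend on $\rho$. Let $u_j$ be an orthonormal basis of real eigenfunctions, with eigenvalues $\lambda_j$. By the Hodge decomposition on $\Sigma$, the vector fields have an orthonormal basis $\{e_j\}$ that consists of
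\begin{itemize}
\item the fields $Gu_j/\sqrt{\lambda_j}$ with $\lambda_j>0$, to which we assign $\mu_j=\lambda_j$;
\item $\gamma$ fields $\rho^{-1}\bar\omega$ with $\omega\,dz$ holomorphic on $\Sigma$, to which we assign $\mu_j=0$.
\end{itemize}
Exactly $\ind(g)-1+\gamma$ of the numbers $\mu_j$ are less than $2$. The $e_j$ with $\mu_j=2$ span $G(E)$.

\begin{lemma}\label{l:bochner}
Let $v$ be a smooth vector field on $\Sigma_{\mathfrak p}$. Suppose that at each cone point, for some $\varepsilon>0$,
\begin{equation}\label{e:growth}
v=O(|z|^{1-\beta}),\qquad|\dv v|+|v_{\bar z}|=O(|z|^{\varepsilon-\beta}).
\end{equation}
Then
$$
\sum_j(\mu_j-2)|\langle v,e_j\rangle|^2=4\int\rho|v_{\bar z}|^2dA_0 .
$$
\end{lemma}
\begin{proof}
By \eqref{e:growth}, $v$ and $\dv v$ are square integrable, and $|z|\rho|v|=O(|z|^\beta)$. Integration by parts gives $\langle v,Gu_j\rangle=2\langle\dv v,u_j\rangle$ with no boundary term. By Parseval's identity, the left hand side equals $4\|\dv v\|^2-2\|v\|^2$.

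The curvature equation gives the pointwise identity
$$
\rho|\dv v|^2-\tfrac12\rho^2|v|^2-\rho|v_{\bar z}|^2=(\rho\bar v\dv v)_{\bar z}-(\rho\bar vv_{\bar z})_z .
$$
Integrate it outside the discs $|z|<\delta$. The boundary terms are integrals of the globally defined form $\rho\bar v(\dv v\,dz+v_{\bar z}\,d\bar z)$, and they are $O(\delta^\varepsilon)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:window}]
\emph{Upper bound.} The $e_j$ with $\mu_j\leq2$ span a space of dimension $\ind(g)+\nul(g)-1+\gamma$. For $v$ in this space, $\dv v$ is bounded. By Lemma~\ref{l:expansion}, near a cone point
$$
v=|z|^{2-2\beta}\sum_{j\geq1}\alpha_j\bar z^{j-1}+O(|z|).
$$
Here the $\alpha_j$ are linear in $v$, and the remainder has bounded first derivatives.

Impose the $b$ linear conditions $\alpha_j=0$ for $1\leq j<\beta_i$, $i=1,\dots,n$. Then \eqref{e:growth} holds. Indeed, the terms with $j>\beta$ contribute $O(|z|^{j-2\beta})$ to $v_{\bar z}$, and the term with $j=\beta$, if present, is the meromorphic field $\alpha_\beta z^{1-\beta}$.

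In Lemma~\ref{l:bochner} the left hand side is now nonpositive, so both sides vanish. Thus $v\in G(E)$ and $v_{\bar z}=0$. By \eqref{e:id1} and Proposition~\ref{p:rs}, this means that $v\in V$. Hence $\ind(g)+\nul(g)-1+\gamma-b\leq r$.

\emph{Lower bound.} Consider the meromorphic vector fields that are holomorphic on $\Sigma_{\mathfrak p}$ and have order at least $1-\lfloor\beta_i\rfloor$ at each $p_i$. By the Riemann--Roch theorem and Proposition~\ref{p:dual}, they form a space of dimension at least
$$
3-3\gamma+\sum_i(\lfloor\beta_i\rfloor-1)=b+3-3\gamma-n_0=b+r-s .
$$
By \eqref{e:model}, $\dv z^{1-j}$ is $O(|z|^{-j})$ for $j<\beta$ and is bounded for $j=\beta$. So these fields satisfy \eqref{e:growth}, and the sum in Lemma~\ref{l:bochner} vanishes for them. If such a field is orthogonal to all $e_j$ with $\mu_j<2$, it lies in $G(E)$, and hence in $V$. Therefore
$$
b+r-s-(\ind(g)-1+\gamma)\leq r .\qedhere
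$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:index}]
The inequalities follow from Theorem~\ref{t:window}, since $s\leq N$, $r\leq n_1$ and $b+n_1=\sum_i\lfloor\beta_i\rfloor$. Under the hypotheses of the last assertion, $\tau=3-n_0=r-s$. The two bounds in Proposition~\ref{p:rs} then agree, so $\nul(g)=r+s=\tau+2s$. This forces equality in both outer inequalities of Theorem~\ref{t:window}, which gives \eqref{e:exact}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:small}]
We use the following result. Let $g_0$ be a smooth metric on $\bS^2$, and let $U\in L^q(\bS^2)$, $q>1$, be real and smooth outside a finite set. Suppose that $\Delta_{g_0}+U$ has $p$ negative eigenvalues and an $m$-dimensional kernel. Then $m\leq p+1$ if $p\geq2$ \cite[Theorem 1.3 and Proposition 2.2(2)]{CLZ}, and $m\leq3$ if $p=1$ \cite[Theorem 1.2]{Kok}.

Take $g_0$ conformal to $g$, and put $U=-2g/g_0$. The quadratic form of $\Delta_{g_0}+U$ is that of $\Delta_g-2$, so $p=\ind(g)\geq1$ and $m=\nul(g)$. If $p\geq2$, Theorem~\ref{t:index} gives $2m-1\leq p+m\leq1+\sum_i\lfloor\beta_i\rfloor$.
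\end{proof}

\section{Metrics attaining the bound}\label{s:construct}
Fix $n_0\in\{0,2,3\}$ and $k\geq1$, and put $d=2k+2-n_0$. We start from a skew-adjoint operator of order $2k+3$ that annihilates the space $P_d$ of polynomials of degree at most $d$. We then divide it on both sides by an operator of order $k$. The quotient will be the operator $L$ of a spherical metric, and the remaining polynomials will give elements of $V$.

\subsection{A skew-adjoint operator}
Choose distinct points $p_1,\dots,p_{n_0}\in\CC$, and put $W=\prod_i(z-p_i)$. We regard $P_d$ as the space of sections of $\mO(d)$. The constructions below are covariant under M\"obius changes of $z$, so computations at finite points also apply at $\infty$.

A polynomial $\xi$ of degree at most $2$ acts on local sections of $\mO(j)$ by $\xi_{(j)}=\xi\partial-\frac j2\xi'$. The operator $\xi_{(d)}$ preserves $P_d$. Writing $*$ for the formal adjoint, one checks that
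\begin{equation}\label{e:bol}
\xi_{(d)}^*=-\xi_{(-d-2)},\qquad\partial^{d+1}\xi_{(d)}=\xi_{(-d-2)}\partial^{d+1}.
\end{equation}
The second formula is Bol's identity. From now on we write $\xi$ for $\xi_{(d)}$.

At a point $z_0$ put $x=z-z_0$. A nonzero operator with meromorphic coefficients sends $x^a$ to $\chi(a)x^{a+h}+\dots$, where $\chi\neq0$ is a polynomial and the dots denote higher powers of $x$. These leading terms are compatible with composition. The letter $C$ denotes nonzero constants.

\begin{lemma}\label{l:X}
There are numbers $\beta_1,\dots,\beta_{n_0}$ arbitrarily close to $\frac12$, and an operator $X$ of order $n_0$ with polynomial coefficients, such that:
\begin{itemize}
\item[(a)] $X$ has leading coefficient $CW^2$, and $\mL=\partial^{d+1}X$ satisfies $\mL^*=-\mL$;
\item[(b)] at $p_i$ one has $Xx^a=Ca^{n_0-2}\big((a-k)^2-\beta_i^2\big)x^{a+2-n_0}+\dots$;
\item[(c)] $X$ maps $P_d$ isomorphically onto itself.
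\end{itemize}
\end{lemma}
\begin{proof}
For $n_0=0$ take $X=1$. For $n_0=2$ take $\beta_1=\beta_2=\frac12$ and $X=\xi^2-\frac14$, where $\xi=W/W'(p_1)$. Here (b) is immediate, and (c) holds because $\xi$ has eigenvalues $-k,\dots,k$ on $P_d$.

For $n_0=3$ put $\xi_i=W/(z-p_i)$ and
$$
X=\xi_1\xi_2\xi_3+\xi_3\xi_2\xi_1+c_1\xi_1+c_2\xi_2+c_3\xi_3 .
$$
At $p_i$ we have $\xi_ix^a=Cax^{a-1}+\dots$, while $\xi_jx^a=C(a-k+\frac12)x^a+\dots$ for $j\neq i$. The cubic part of $X$ therefore has leading term $Ca\big((a-k)^2\pm\frac14\big)x^{a-1}$. Of the linear terms, only $c_i\xi_i$ contributes at this order. So (b) holds for a unique $c_i$, which is a nonconstant affine function of $\beta_i^2$. Since $d$ is odd, $\xi_1$ is invertible on $P_d$. Hence $\det(X|_{P_d})$ is a nonzero polynomial in $c_1,c_2,c_3$, and (c) holds for a dense set of real $(\beta_1,\beta_2,\beta_3)$.

In each case, reversing all products in $X$ and changing the sign of every $\xi$ multiplies $X$ by $(-1)^{n_0}$. By \eqref{e:bol}, $\mL^*=(-1)^{d+1+n_0}\mL=-\mL$.
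\end{proof}

For a differential operator $A$, let $[\cdot,\cdot]_A$ be its Lagrange concomitant. It is the bilinear differential expression determined by
$$
y_2Ay_1-y_1A^*y_2=\partial[y_1,y_2]_A .
$$
It gives a perfect pairing between $\ker A$ and $\ker A^*$, and
\begin{equation}\label{e:conc}
[y_1,y_2]_{A_1A_2}=[A_2y_1,y_2]_{A_1}+[y_1,A_1^*y_2]_{A_2}.
\end{equation}
Since $\mL^*=-\mL$ and $\mL P_d=0$, the expression $B=[\cdot,\cdot]_{\mL}$ is a symmetric bilinear form on $P_d$. By \eqref{e:conc},
$$
B(y_1,y_2)=\omega(Xy_1,y_2),\qquad\omega(y_1,y_2)=\sum_{j=0}^d(-1)^jy_1^{(d-j)}y_2^{(j)} .
$$
For $0\leq a,a'\leq d$ we have $\omega(x^a,x^{a'})\neq0$ exactly when $a+a'=d$. So $B$ is nondegenerate, by Lemma~\ref{l:X}(c).

The next lemma is a dimension count of the kind used in \cite[\S4]{KZ}.

\begin{lemma}\label{l:Y}
There is a $B$-isotropic subspace $Y\subset P_d$ of dimension $k$ whose nonzero elements vanish to order at most $k-1$ at each $p_i$, and to order at most $k$ at every other point of $\bS^2$.
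\end{lemma}
\begin{proof}
The isotropic lines form a quadric of dimension $d-1$, on which $\mathrm O(B)$ acts transitively. Let $Z$ be the set of isotropic lines that violate the conditions.

At $p_i$, Lemma~\ref{l:X}(b) gives $B(x^k,x^k)\neq0$. The polynomials of order at least $k$ form a space of dimension $d+1-k$, so they contribute a set of dimension at most $d-k-1$ to $Z$.

At any other point, $Xx^a=Ca(a-1)\cdots(a-n_0+1)x^{a-n_0}+\dots$. If $k+1\leq d$, which is equivalent to $k+1\geq n_0$, this gives $B(x^{k+1},x^{k+1})\neq0$. If $k+1>d$, no nonzero polynomial in $P_d$ has order $k+1$ or more. So each such point contributes a set of dimension at most $d-k-2$. Altogether $\dim Z\leq d-k-1$.

Since $2k\leq d+1$, there is an isotropic subspace $Y_0$ of dimension $k$. We have $\dim\mathbb P(Y_0)+\dim Z<d-1$. Hence a general $\mathrm O(B)$-translate of $\mathbb P(Y_0)$ misses $Z$.
\end{proof}

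\subsection{Reduction to third order}
Let $D$ be the monic operator of order $k$ with kernel $Y$. It has rational coefficients.

\begin{lemma}\label{l:factor}
One has $\mL=CD^*WLWD$, where $L=\partial^3+2S\partial+S'$ for a rational function $S$.
\end{lemma}
\begin{proof}
Since $\mL Y=0$, we can write $\mL=AD$. Let $y_2\in Y$. Then $D^*A^*y_2=-\mL y_2=0$. By \eqref{e:conc},
$$
[y_1,A^*y_2]_D=B(y_1,y_2)=0\quad\text{for all }y_1\in Y .
$$
The pairing is perfect, so $A^*y_2=0$. Thus $A^*$ is divisible by $D$ on the right, and $\mL=D^*MD$. The operator $M$ is skew-adjoint of order $3$, with leading coefficient $CW^2$. Finally, every monic skew-adjoint operator of order $3$ has the form stated for $L$.
\end{proof}

The operator $WD$ maps sections of $\mO(d)$ to sections of $\mO(2)$, that is, to vector fields. Correspondingly, $L$ maps vector fields to quadratic differentials.

We now compute the exponents of $L$. Let $I$ be the set of vanishing orders of $Y$ at a point. Then
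\begin{equation}\label{e:D}
\begin{aligned}
Dx^a&=\prod_{i\in I}(a-i)\,x^{a-k}+\dots,\\
D^*x^a&=(-1)^k\prod_{i\in I}(a-k+1+i)\,x^{a-k}+\dots .
\end{aligned}
\end{equation}

At $p_i$ we have $I=\{0,\dots,k-1\}$ and
$$
\mL x^a=Ca(a-1)\cdots(a-2k)\big((a-k)^2-\beta_i^2\big)x^{a-2k-1}+\dots .
$$
In the factorization of Lemma~\ref{l:factor}, the factors $D$ and $D^*$ account for the roots $0,\dots,k-1$ and $k+1,\dots,2k$. The remaining roots are $k$ and $k\pm\beta_i$. Since $WD$ lowers exponents by $k-1$, the operator $L$ has a regular singularity with exponents $1$ and $1\pm\beta_i$. That is,
$$
S=\frac{1-\beta_i^2}{2x^2}+O(x^{-1}).
$$

At any other point, $I=\{0,\dots,k\}\setminus\{k+1-\ell\}$ for some integer $\ell$ with $1\leq\ell\leq k+1$. Here $\mL$ is nonsingular, with exponents $0,\dots,2k+2$. The factors $D$ and $D^*$ account for $I$ and $2k+2-I$. The remaining roots are $k+1$ and $k+1\pm\ell$, so $L$ has exponents $1$ and $1\pm\ell$. Every local solution of $Lv=0$ has the form $WDy$ with $\mL y=0$, and is therefore meromorphic at the point.

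The Wronskian of $Y$ vanishes to order $\ell-1$ at such a point, and it does not vanish at the $p_i$. Its degree is $k(d+1-k)$. Hence
\begin{equation}\label{e:count}
\sum(\ell-1)=k(k+3-n_0).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:sharp} for $n_0\leq3$]
Let $f$ have Schwarzian derivative $S$. The kernel of $L$ is spanned by $1/f'$, $f/f'$ and $f^2/f'$. So near any point other than the $p_i$, the map $f$ is single-valued and meromorphic, of local degree $\ell$. Its monodromy around $p_i$ is conjugate to a rotation by $2\pi\beta_i$.

For $n_0\leq2$ the monodromy group is therefore conjugate into $\mathrm{PSU}(2)$. For $n_0=3$, lift two of the generators to $M_1,M_2\in\mathrm{SL}(2,\CC)$. The traces of $M_1$, $M_2$ and $M_1M_2$ are $\pm2\cos\pi\beta_i$, so they are real and close to $0$. Every real triple close to $0$ is the trace triple of an irreducible pair in $\mathrm{SU}(2)$, and such a triple determines the pair up to conjugation. Hence the monodromy is irreducible and conjugate into $\mathrm{PSU}(2)$.

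After composition with a M\"obius map, $f$ is thus the developing map of a spherical conical metric $g$, with $\tau=3-n_0$. The non-integer points of $g$ are the $p_i$, and its integer points are those with $\ell\geq2$. The operator $L$ is the one in \eqref{e:id2}.

We claim that $v=WDy$ lies in $V$ for every $y\in P_d$. Wherever the Wronskian of $Y$ does not vanish, $D$ is nonsingular. So $v$ is holomorphic away from the integer points, and it vanishes at the $p_i$. Next, $D^*(WLv)=0$. At an integer point $I\subset[0,k]$, so \eqref{e:D} shows that $Lv$ has at most a simple pole. Expand $v=\sum v_jz^{j+1}$ in a normal coordinate. By \eqref{e:model}, $v_j=0$ for all $j<0$ other than $j=-\ell$. This proves the claim.

The kernel of $WD$ on $P_d$ is $Y$, so $r\geq d+1-k=k+3-n_0$. Propositions~\ref{p:rs} and~\ref{p:dual} give
$$
\nul(g)\geq2k+3-n_0,\qquad s\geq k\geq1 .
$$
In particular $Q\neq0$, so $n\geq4$. By \eqref{e:count}, the right hand side of \eqref{e:main} is at most
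$$
(n_0-3)^2+4k(k+3-n_0)=(2k+3-n_0)^2 .
$$
Hence equality holds in \eqref{e:main}, and $\nul(g)-\tau=2k$.
\end{proof}

For $n_0=3$ these metrics have at most $k^2+3$ cone points. This gives the lower bound $2\lfloor\sqrt{n-3}\rfloor$ stated in the introduction.

\subsection{Examples without integer points}
The following example completes the proof of Theorem~\ref{t:sharp}.

\begin{example}
Let $q\in\{2,3,4\}$ and $\alpha\in[\pi/2,\pi]$. Take $2q$ equilateral spherical triangles with angles $\alpha$; for $\alpha=\pi$ these are hemispheres with three equally spaced vertices. Glue them into a bipyramid over a $q$-gon. The resulting metric $g_\alpha$ has angle $q\alpha$ at the two poles and angle $4\alpha$ at the $q$ other vertices. It varies continuously with $\alpha$ in the bi-Lipschitz sense, so its eigenvalues are continuous in $\alpha$.

For $\alpha=\pi/2$ the metric is a football with $\beta=q/4$ if $q=2,3$, and the round sphere if $q=4$. Theorem~\ref{t:window} gives $\ind+\nul\leq2$ in the first two cases and $\ind+\nul\leq4$ in the third. Now choose $\alpha_1$ as follows, and apply Theorem~\ref{t:window} to $g_{\alpha_1}$.
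\begin{itemize}
\item For $q=2$ take $\alpha_1=\pi$. There are two cone points, both with $\beta=2$. So $s=0$ and $\ind\geq3$.
\item For $q=3$ take $\alpha_1=2\pi/3$. There are three cone points, all with $\beta=4/3$. So $s=0$ and $\ind\geq4$.
\item For $q=4$ take $\alpha_1=\pi$. There are six cone points, all with $\beta=2$. Proposition~\ref{p:wronski} gives $s(s+3)\leq6$, so $s\leq1$ and $\ind\geq6$.
\end{itemize}
In each case some eigenvalue is greater than $2$ at $\alpha=\pi/2$ and less than $2$ at $\alpha=\alpha_1$. Hence $\nul(g_\alpha)>0$ for some $\alpha\in(\pi/2,\alpha_1)$.

For this $\alpha$ all $n=q+2$ vertices are non-integer cone points, so $r=0$. Thus $\sigma$ embeds $E$ into $Q$, equivariantly for the orientation preserving isometries of $g_\alpha$. For $q=2$ the space $Q$ is a line. For $q=3$ the dihedral group of order $6$ acts on $\mathbb P(Q)=\mathbb P(P_1)$ without fixed points. For $q=4$ the octahedral group acts on $Q\cong P_2$ by its standard three-dimensional representation, twisted by a character. So $Q$ is irreducible in each case, and $\nul(g_\alpha)=\dim Q=n-3$. These metrics also give equality in both inequalities of Theorem~\ref{t:index}.
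\end{example}

\begin{thebibliography}{CWWX15}

\bibitem[Bar75]{Bar} J.~L.~M. Barbosa. On minimal immersions of $S^2$ into $S^{2m}$. \emph{Trans. Amer. Math. Soc.}, 210:75--106, 1975.

\bibitem[CLZ26]{CLZ} Z.~Chen, C.-G. Long, and S.~Zhang. Sharp universal bound on the multiplicity of Dirichlet, Neumann, and Robin eigenvalues on bounded plane domains. arXiv:2611.39408, 2026.

\bibitem[CWWX15]{CWWX} Q.~Chen, W.~Wang, Y.~Wu, and B.~Xu. Conformal metrics with constant curvature one and finitely many conical singularities on compact Riemann surfaces. \emph{Pacific J. Math.}, 273(1):75--100, 2015.

\bibitem[Eji98]{Eji} N.~Ejiri. The boundary of the space of full harmonic maps of $S^2$ into $S^{2m}(1)$ and extra eigenfunctions. \emph{Japan. J. Math. (N.S.)}, 24(1):83--121, 1998.

\bibitem[EK93]{EK} N.~Ejiri and M.~Kotani. Index and flat ends of minimal surfaces. \emph{Tokyo J. Math.}, 16(1):37--48, 1993.

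\bibitem[EM07]{EM} N.~Ejiri and M.~Micallef. Comparison between second variation of area and second variation of energy of a minimal surface. arXiv:0708.2188, 2007.

\bibitem[Ere21]{Ere} A.~Eremenko. Metrics of constant positive curvature with conic singularities. A survey. arXiv:2103.13364, 2021.

\bibitem[Kar21]{Kar} M.~Karpukhin. Index of minimal spheres and isoperimetric eigenvalue inequalities. \emph{Invent. Math.}, 223(1):335--377, 2021.

\bibitem[Kok14]{Kok} G.~Kokarev. On multiplicity bounds for Schr\"odinger eigenvalues on Riemannian surfaces. \emph{Anal. PDE}, 7(6):1397--1420, 2014.

\bibitem[Kot97]{Kot} M.~Kotani. Harmonic $2$-spheres with $r$ pairs of extra eigenfunctions. \emph{Proc. Amer. Math. Soc.}, 125(7):2083--2092, 1997.

\bibitem[KZ21]{KZ} M.~Karpukhin and X.~Zhu. Spherical conical metrics and harmonic maps to spheres. arXiv:2104.10304, 2021.

\bibitem[LT92]{LT} F.~Luo and G.~Tian. Liouville equation and spherical convex polytopes. \emph{Proc. Amer. Math. Soc.}, 116(4):1119--1129, 1992.

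\bibitem[LWX26]{LWX} S.~Lin, H.~Wang, and G.~Xu. Eigenvalues on spheres. arXiv:2607.11544, 2026.

\bibitem[MR91]{MR} S.~Montiel and A.~Ros. Schr\"odinger operators associated to a holomorphic map. In \emph{Global differential geometry and global analysis (Berlin, 1990)}, Lecture Notes in Math. 1481, pages 147--174. Springer, 1991.

\bibitem[MZ19]{MZ} R.~Mazzeo and X.~Zhu. Conical metrics on Riemann surfaces, II: spherical metrics. arXiv:1906.09720, 2019.

\bibitem[Tan26]{Tan} S.~Tan. Finiteness of Fuchsian equations with unitarizable monodromy on compact Riemann surfaces. arXiv:2610.17116, 2026.

\bibitem[XZ19]{XZ} B.~Xu and X.~Zhu. Spectral properties of reducible conical metrics. arXiv:1909.00546, 2019.

\end{thebibliography}
\end{document}
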